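# A short proof of well-posedness and blow-up for the fractional Schrödinger equation with a point nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlone, Finco and Tentarelli proved strong well-posedness, conservation laws, global existence and blow-up for $i\partial_t\psi=(-\Delta)^s\psi+\beta|\psi|^{2\sigma}\psi\,\delta$ on the line, with $\frac12<s\le1$. We give a short, self-contained proof of the whole theorem. One Picard iteration replaces their bootstrap in fractional Sobolev spaces. The conservation laws and the blow-up follow by integrating pointwise identities for a scalar ODE. The method also removes the Schwartz hypothesis from the blow-up result, gives an explicit lifespan bound in the supercritical case, and works on $\mathbb R^n$ for all $s>n/2$.

## 1. Introduction

### The theorem

Fix $s\in(\frac12,1]$, $\sigma>0$ and $\beta\in\mathbb R$, and put
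$$A=(-\Delta)^s,\qquad g(z)=\beta|z|^{2\sigma}z,\qquad \alpha=\frac1{2s}<1,\qquad \sigma_c=\frac1\alpha-1=2s-1 .$$
For $\lambda>0$ let $G_\lambda=(A+\lambda)^{-1}\delta$. Following [3], define
$$D=\{\psi\in H^s(\mathbb R):\ \phi_\lambda:=\psi+g(\psi(0))G_\lambda\in H^{2s}(\mathbb R)\},\qquad (\mathcal H+\lambda)\psi=(A+\lambda)\phi_\lambda .$$
The function $\phi_\lambda$ is the *regular part* of $\psi$. Neither $D$ nor $\mathcal H$ depends on $\lambda$, by (4) below. We write $\|\cdot\|$ for the $L^2$ norm and give $D$ the graph distance $\|\psi_1-\psi_2\|+\|\mathcal H\psi_1-\mathcal H\psi_2\|$.

A *strong solution* on $[0,T]$ is a function $\psi\in C([0,T];D)\cap C^1([0,T];L^2)$ with $i\partial_t\psi=\mathcal H\psi$. The mass, kinetic energy and energy are
$$M(\psi)=\|\psi\|,\qquad K(\psi)=\|A^{1/2}\psi\|^2,\qquad E(\psi)=K(\psi)+\frac{\beta}{\sigma+1}|\psi(0)|^{2\sigma+2}.$$

Given an initial datum $\psi_0$, set
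$$f(t)=(e^{-itA}\psi_0)(0),\qquad Vr(t)=-ia\int_0^t\frac{r(\tau)}{(t-\tau)^{\alpha}}\,d\tau .$$
Here $a=ce^{-i\pi\alpha/2}$ with $c=\Gamma(1+\alpha)/\pi$, which is the classical value of the Fresnel integral $\frac1{2\pi}\int e^{-i|k|^{2s}}dk$. The *charge equation* and the *Duhamel formula* are
$$q=f+Vg(q), \tag{1}$$
$$\psi(t)=e^{-itA}\psi_0-i\int_0^t g(q(\tau))\,e^{-i(t-\tau)A}\delta\,d\tau , \tag{2}$$
where the last integral is taken in $H^{-s}$.

**Theorem 1** ([3, Theorem 2.1]). *Let $\psi_0\in D$.*

*(i) There is $T^*\in(0,\infty]$ such that (1) has a unique continuous solution $q$ on $[0,T^*)$. For every $T<T^*$, formula (2) defines the unique strong solution on $[0,T]$ with datum $\psi_0$, and $q(t)=\psi(t,0)$. If $T^*<\infty$, then $\limsup_{t\uparrow T^*}|q(t)|=\infty$.*

*(ii) Mass and energy are conserved.*

*(iii) If $\beta\ge0$, or if $\beta<0$ and $\sigma<\sigma_c$, then $T^*=\infty$. If $\beta<0$ and $\sigma=\sigma_c$, there is $C(s,\beta)>0$ such that $T^*=\infty$ whenever $\|\psi_0\|<C(s,\beta)$.*

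*(iv) If $\beta<0$, $\sigma\ge\sigma_c$, $E(\psi_0)<0$ and the regular part of $\psi_0$ is a Schwartz function, then $T^*<\infty$, and so $\limsup_{t\uparrow T^*}|q(t)|=\infty$.*

### Previous results

For $s=1$, Adami and Teta [1] used the charge equation to solve the problem in $H^1$. Also for $s=1$, Holmer and Liu [6] found sharp thresholds for global existence. They proved blow-up without a finite-variance assumption, using a localized virial identity for $-\partial_x^2$. Harrop-Griffiths, Killip and Vişan [5] proved global well-posedness and scattering in $L^2$ for $s=\sigma=1$ and $\beta>0$.

The only proof of Theorem 1 that I know is the original one of Carlone, Finco and Tentarelli [3]. The survey [9] refers to it for strong solutions even when $s=1$. Ramadan and Stefanov [8] conjectured that the results of [3] extend to $\mathbb R^n$ for $s>n/2$.

### What is new

The main contribution is the proof in Sections 2–5. It uses only textbook analysis and quotes no result from the papers above. It is simpler in three places.

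1. **Existence.** The proof in [3] solves (1) by general Volterra theory and then proves $q\in H^{3/2-1/(4s)}$. This requires fractional Sobolev estimates for $f$ and $V$, an extension lemma, and a bootstrap whose length is unbounded as $s\downarrow\frac12$. The theorem needs only $q\in H^1$, and we get this from the iteration that constructs $q$. No fractional Sobolev space in time appears.

2. **Energy.** The expansion of the kinetic energy into iterated time integrals is replaced by one pointwise identity, (9).

3. **Blow-up.** The proof in [3] propagates weighted bounds for $\partial_k\hat\psi$ and justifies a virial identity by a frequency cutoff. We instead compare $\hat\psi$ at two proportional frequencies. The point source cancels in the difference, so we need no cutoff and never differentiate the solution in $k$.

The same argument gives a stronger result, proved in Section 6. To my knowledge it is new for $(n,s)\neq(1,1)$, apart from what Theorem 1 contains.

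**Theorem 2.** *Let $n\ge1$ and $s>n/2$. Make the definitions above on $\mathbb R^n$, with $\alpha=n/(2s)$, $\sigma_c=1/\alpha-1$ and $c=(2\pi)^{-n}\int e^{-|k|^{2s}}dk$. Then (i)–(iii) hold, with the constant in (iii) depending also on $n$. Moreover, let $\beta<0$, $\psi_0\in D$ and $E(\psi_0)<0$.*

*(a) If $\sigma\ge\sigma_c$, then $T^*<\infty$.*

*(b) If $\sigma>\sigma_c$, there is $\theta>0$ with $\sinh\theta=(\sigma+1)\sinh(\alpha\theta)$, and*
$$T^*\le\frac{\|\psi_0\|^2}{|E(\psi_0)|\sinh\theta}.$$

**Borrowed ideas.** The reduction to (1) comes from [1, 3]. Subtracting $g(q(0))$ from the source and moving a time derivative onto the source are also done in [3]. Contracting in a weak norm while bounding a stronger one, and obtaining spatial regularity from time regularity, are devices of Kato [7]. Lemma 4 is the usual $TT^*$ argument. The concavity method is Glassey's [4], and our functional $I$ is a finite-difference version of the fractional variance used in [2, 3]. Weidmann [10] used finite dilations to prove the stationary virial theorem.

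## 2. The linear equation in Fourier variables

Put $\hat\psi(k)=\int e^{-ikx}\psi(x)\,dx$, $d\mu=dk/2\pi$ and $h=h(k)=|k|^{2s}$. Then
$$M^2=\int|\hat\psi|^2d\mu,\qquad K=\int h|\hat\psi|^2d\mu,\qquad \psi(0)=\int\hat\psi\,d\mu,\qquad \hat G_\lambda=\frac1{h+\lambda}.$$
Since $\alpha<1$, the number $b=\int(h+1)^{-1}d\mu$ is finite and $G_\lambda\in H^s$. By scaling, $G_\lambda(0)=b\lambda^{\alpha-1}$. For $\psi\in H^s$, the Cauchy–Schwarz inequality gives
$$|\psi(0)|^2\le\Big(\int|\hat\psi|\,d\mu\Big)^2\le b\lambda^{\alpha-1}(K+\lambda M^2). \tag{3}$$
For $\psi\in H^s$, the definitions of $D$ and $\mathcal H$ read
$$\psi\in D\iff h\hat\psi+g(\psi(0))\in L^2(\mu),\qquad\text{and then}\quad \widehat{\mathcal H\psi}=h\hat\psi+g(\psi(0)). \tag{4}$$

We are thus led to the scalar equation
$$i\dot u=hu+r(t),\qquad u(0)=u_0:=\hat\psi_0 , \tag{5}$$
in which $k$ is a parameter and the source $r\in C[0,T]$ does not depend on $k$. Its solution is
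$$u(t)=e^{-ith}u_0-i\int_0^te^{-i(t-\tau)h}r(\tau)\,d\tau . \tag{6}$$
For $r=g(q)$, this is the Fourier transform of (2).

The two linear facts we need both follow from
$$\int e^{-zh}\,d\mu=cz^{-\alpha}\qquad(\operatorname{Re}z>0). \tag{7}$$
This holds for $z>0$ by scaling, and in general by analytic continuation.

**Lemma 3.** *Let $\psi_0\in H^s$ and let $u$ be given by (6). If $u(t)\in L^1(\mu)$, then $\int u(t)\,d\mu=f(t)+Vr(t)$.*

*Proof.* For $\varepsilon>0$, Fubini's theorem and (7) give
$$\int e^{-\varepsilon h}u(t)\,d\mu=\int e^{-(\varepsilon+it)h}u_0\,d\mu-ic\int_0^t\frac{r(\tau)\,d\tau}{(\varepsilon+i(t-\tau))^{\alpha}} .$$
Let $\varepsilon\downarrow0$. The three integrands are dominated by $|u(t)|$, $|u_0|$ and $|r(\tau)|(t-\tau)^{-\alpha}$. ∎

**Lemma 4.** *The map $W\rho=\int_0^Te^{i\tau h}\rho(\tau)\,d\tau$ is bounded from $L^2(0,T)$ to $L^2(\mu)$.*

*Proof.* Expand the square, apply (7), and use $2|\rho(\tau)\rho(\tau')|\le|\rho(\tau)|^2+|\rho(\tau')|^2$:
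$$\int e^{-\varepsilon h}|W\rho|^2d\mu\le c\int_0^T\!\!\int_0^T\frac{|\rho(\tau)\rho(\tau')|}{|\tau-\tau'|^{\alpha}}\,d\tau\,d\tau'\le\frac{2cT^{1-\alpha}}{1-\alpha}\,\|\rho\|_{L^2(0,T)}^2 .$$
Let $\varepsilon\downarrow0$. ∎

## 3. Proof of (i)

Let $q_0=\psi_0(0)$, $r_0=g(q_0)$ and $v_0=hu_0+r_0$. By (4), $v_0\in L^2(\mu)$.

**Step 1: the function $F=f+Vr_0$ lies in $H^1(0,T)$ for every $T$.** The solution of (5) with the constant source $r_0$ is
$$u_0-iv_0\int_0^te^{-i\tau h}d\tau=u_0-iv_0\,\overline{W1_{[0,t]}} .$$
It lies in $L^1(\mu)$, because $u_0$ does and the second term is a product of two $L^2$ functions. By Lemma 3,
$$F(t)=q_0-i\int v_0\,\overline{W1_{[0,t]}}\,d\mu=q_0-i\int_0^t(W^*v_0)(\tau)\,d\tau .$$
By Lemma 4, $W^*v_0\in L^2(0,T)$. Hence $F\in H^1(0,T)$ and $F(0)=q_0$.

**Step 2: the iteration.** For $R>|q_0|$, the function $g_R(z)=\beta\min(|z|,R)^{2\sigma}z$ has a global Lipschitz constant $L>0$. Fix any $T$ and put $\|\rho\|_{p,\gamma}=\|e^{-\gamma t}\rho\|_{L^p(0,T)}$. For $\gamma$ large, Young's inequality gives
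$$\|V\rho\|_{p,\gamma}\le c\,\Gamma(1-\alpha)\gamma^{\alpha-1}\|\rho\|_{p,\gamma}\le\frac1{2L}\|\rho\|_{p,\gamma}\qquad(p=2,\infty).$$
Therefore
$$\Phi(q)=f+Vg_R(q)=F+V\big(g_R(q)-r_0\big)$$
is a contraction of $C[0,T]$ in the norm $\|\cdot\|_{\infty,\gamma}$. Call its fixed point $q_R$.

Suppose that $q\in H^1(0,T)$ and $q(0)=q_0$. Then $\rho=g_R(q)-r_0$ lies in $H^1(0,T)$, with $\rho(0)=0$ and $|\dot\rho|\le L|\dot q|$ a.e. The convolution $V$ commutes with $\int_0^t$, so $V\rho=\int_0^tV\dot\rho$. Thus $\Phi(q)\in H^1(0,T)$, $\Phi(q)(0)=q_0$, and
$$\|\partial_t\Phi(q)\|_{2,\gamma}\le\|\dot F\|_{2,\gamma}+\tfrac12\|\dot q\|_{2,\gamma}.$$
The iterates of the constant function $q_0$ are therefore bounded in $H^1(0,T)$. They converge uniformly to $q_R$, so $q_R\in H^1(0,T)$. Since $T$ is arbitrary and the fixed point is unique, $q_R$ is defined on $[0,\infty)$.

**Step 3: removing the truncation.** Two continuous solutions of (1) on $[0,T]$ coincide, since both equal $q_R$ for large $R$. Let
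$$T_R=\inf\{t:|q_R(t)|\ge R\}\in(0,\infty],\qquad T^*=\sup_RT_R .$$
Each $q_R$ solves (1) on $[0,T_R)$. These solutions fit together into a solution $q$ on $[0,T^*)$, which lies in $H^1(0,T)$ for all $T<T^*$. If $T^*<\infty$, then $\sup_{[0,T_R)}|q|=R$ for every $R$, and so $\limsup_{t\uparrow T^*}|q(t)|=\infty$.

**Step 4: formula (2) is a strong solution.** Let $T<T^*$ and $r=g(q)\in H^1(0,T)$, and define $u=\hat\psi$ by (6). For each $k$, the function $v=hu+r=i\dot u$ satisfies $\dot v=-ihv+\dot r$. Hence
$$v(t)=e^{-ith}\big(v_0+W(1_{[0,t]}\dot r)\big).$$
By Lemma 4, $v\in C([0,T];L^2(\mu))$. Since $u=u_0-i\int_0^tv$, we get $\psi\in C^1([0,T];L^2)$. Next,
$$u+\frac{r}{h+\lambda}=\frac{v+\lambda u}{h+\lambda},$$
so $\psi+rG_\lambda\in C([0,T];H^{2s})$. In particular $\psi\in C([0,T];H^s)$, and $u(t)\in L^1(\mu)$ by (3).

Lemma 3 and (1) now give $\psi(t,0)=q(t)$. By (4), $\psi(t)\in D$ and $\widehat{\mathcal H\psi}=v=i\dot u$. As $v$ is continuous in $L^2(\mu)$, $\psi$ is a strong solution.

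**Step 5: uniqueness.** Let $\psi$ be any strong solution on $[0,T]$ with datum $\psi_0$, and put $r(t)=g(\psi(t,0))$. Its regular part $\phi_\lambda=(A+\lambda)^{-1}(\mathcal H+\lambda)\psi$ is continuous in $H^{2s}$. Since $rG_\lambda=\phi_\lambda-\psi$ is continuous in $L^2$, the function $r$ is continuous. Hence $\psi=\phi_\lambda-rG_\lambda\in C([0,T];H^s)$.

By (4), $\hat\psi$ solves (5) in each space $L^2(\{|k|\le N\})$, on which multiplication by $h$ is bounded. So $\hat\psi$ is given by (6). By Lemma 3, $\psi(\cdot,0)$ is a continuous solution of (1). It therefore equals $q$, and $\psi$ is given by (2). ∎

## 4. Proof of (ii) and (iii)

We shall integrate pointwise identities with respect to $\mu$, using the following consequence of Fubini's theorem. Suppose $X(t,k)$ is absolutely continuous in $t$, $X(0,\cdot)\in L^1(\mu)$, and $\partial_tX$ is integrable in $(t,k)$ for $0\le t\le T$. Then $\int X\,d\mu$ is absolutely continuous, with derivative $\int\partial_tX\,d\mu$. The integrability of $\partial_tX$ will always follow from the fact that $u$, $|u|^2$ and $h|u|^2$ are bounded in $L^1(\mu)$ when $u=\hat\psi$ and $\psi\in C([0,T];H^s)$.

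**Conservation laws.** By (5), $\overline{(hu+r)}\,\dot u=-i|\dot u|^2$ is purely imaginary. So (5) gives
$$\partial_t|u|^2=2\operatorname{Im}(\bar ur), \tag{8}$$
$$\partial_t\big(h|u|^2+2\operatorname{Re}(\bar ru)\big)=2\operatorname{Re}(\overline{\dot r}\,u). \tag{9}$$
Integrate these, using $\int u\,d\mu=q$ and $r=\beta|q|^{2\sigma}q$. From (8),
$$\frac d{dt}M^2=2\operatorname{Im}(\bar qr)=0 .$$
From (9), $\frac d{dt}\big(K+2\operatorname{Re}(\bar rq)\big)=2\operatorname{Re}(\overline{\dot r}\,q)$. Since $q,r\in H^1(0,T)$, this says
$$\dot K=-2\operatorname{Re}(\bar r\dot q)=-\frac{\beta}{\sigma+1}\,\frac d{dt}|q|^{2\sigma+2}.$$
This proves (ii).

**Global existence.** Minimizing (3) over $\lambda$ gives
$$|q|^2\le BM^{2-2\alpha}K^\alpha,\qquad B=b\,\alpha^{-\alpha}(1-\alpha)^{\alpha-1}.$$
By (i) and (ii), it suffices to bound $K$ on $[0,T^*)$. If $\beta\ge0$, then $K\le E$. If $\beta<0$, then
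$$K\le E+\frac{|\beta|}{\sigma+1}\big(BM^{2-2\alpha}\big)^{\sigma+1}K^{\alpha(\sigma+1)} .$$
For $\sigma<\sigma_c$, the exponent $\alpha(\sigma+1)$ is less than $1$, so $K$ is bounded. For $\sigma=\sigma_c$, the last term equals $\alpha|\beta|B^{\sigma+1}M^{2\sigma}K$. Then $K$ is bounded provided that
$$M<C(s,\beta):=\big(\alpha|\beta|B^{\sigma_c+1}\big)^{-1/(2\sigma_c)}.$$
This proves (iii). ∎

## 5. Proof of (iv)

The main computation concerns only the linear equation. Let $u=\hat\psi$ be any solution of (5) with $r$ continuous and $\psi\in C([0,T];H^s)$. Write $q=\int u\,d\mu$ and $K=\int h|u|^2d\mu$. For $\theta>0$ define
$$u_\pm(t,k)=u\big(t,e^{\pm\theta/(2s)}k\big),\qquad I=\int\frac{|u_+-u_-|^2}{h}\,d\mu,\qquad J=\operatorname{Im}\int\bar u_+u_-\,d\mu .$$

**Lemma 5.** *The function $J$ is absolutely continuous, and*
$$\dot J\le2K\sinh\theta+2\operatorname{Re}(\bar rq)\sinh(\alpha\theta). \tag{10}$$
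*Suppose also that the initial datum satisfies*
$$\int\Big(1+\frac1h\Big)|u_+(0,k)-u_-(0,k)|^2\,d\mu=O(\theta^2)\qquad(\theta\downarrow0). \tag{11}$$
*Then there is a constant $C$, independent of $T$, such that*
$$\int_0^t(t-\tau)\big(K+\alpha\operatorname{Re}(\bar rq)\big)(\tau)\,d\tau\ge-C(1+t)\qquad(0\le t\le T). \tag{12}$$

*Proof.* The two dilates solve $i\dot u_\pm=e^{\pm\theta}hu_\pm+r$, with the same source $r$. Hence
$$\partial_t|u_+-u_-|^2=4h\sinh\theta\,\operatorname{Im}(\bar u_+u_-), \tag{13}$$
$$\partial_t\operatorname{Im}(\bar u_+u_-)=2h\sinh\theta\,\operatorname{Re}(\bar u_+u_-)+\operatorname{Re}\big(\bar r(u_--u_+)\big). \tag{14}$$
By a change of variables,
$$\int u_\pm\,d\mu=e^{\mp\alpha\theta}q,\qquad\int h|u_\pm|^2d\mu=e^{\mp(1+\alpha)\theta}K .$$
In particular, $\int h|u_+u_-|\,d\mu\le K$ by Cauchy–Schwarz. Integrating (14) gives (10).

Now assume (11). Then $I(0)=O(\theta^2)$. Also $J(0)=O(\theta)$ by Cauchy–Schwarz, because $J=\operatorname{Im}\int\overline{(u_+-u_-)}\,u_-\,d\mu$. Dividing (13) by $h$ and integrating gives $\dot I=4J\sinh\theta$. Thus
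$$0\le I(t)=I(0)+4\sinh\theta\,\Big(tJ(0)+\int_0^t(t-\tau)\dot J(\tau)\,d\tau\Big).$$
Insert (10), divide by $8\theta\sinh\theta$, and let $\theta\downarrow0$. This gives (12). ∎

Let $\psi_0$ be as in (iv). Since $2s>1$, the function $u_0=\hat\phi_\lambda-r_0/(h+\lambda)$ is $C^1$, with $|u_0'(k)|\le C(1+|k|)^{-2}$. For $\theta\le1$ it follows that
$$|u_+(0,k)-u_-(0,k)|\le C\theta\,|k|(1+|k|)^{-2}.$$
As $s\le1$, this implies (11).

Since $\beta<0$ and $\alpha(\sigma+1)\ge1$, the nonlinear solution satisfies
$$K+\alpha\operatorname{Re}(\bar rq)=E+\beta\Big(\alpha-\frac1{\sigma+1}\Big)|q|^{2\sigma+2}\le E<0. \tag{15}$$
So (12) gives $|E|t^2/2\le C(1+t)$ for all $t<T^*$. Hence $T^*<\infty$, and the proof of Theorem 1 is complete. ∎

## 6. Proof of Theorem 2

On $\mathbb R^n$ take $d\mu=dk/(2\pi)^n$ and $\alpha=n/(2s)$. Sections 2–4 and Lemma 5 use $n$ and $s$ only through two facts:

- $0<\alpha<1$;
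- the dilation that multiplies $h$ by $\ell$ multiplies volumes by $\ell^\alpha$.

Both remain true, so (i)–(iii) and Lemma 5 hold with the same proofs.

**Proof of (b).** The ratio $\sinh\theta/\sinh(\alpha\theta)$ tends to $1/\alpha<\sigma+1$ as $\theta\to0$, and to $\infty$ as $\theta\to\infty$. So the required $\theta$ exists. For this $\theta$, inequality (10) reads $\dot J\le2E\sinh\theta$. On the other hand, $|J|\le M^2$ by Cauchy–Schwarz. Hence $2t|E|\sinh\theta\le2M^2$ for all $t<T^*$.

**Proof of (a).** We subtract a small free wave so that (11) holds. Let $\zeta$ be smooth, equal to $0$ near $k=0$ and equal to $1$ for large $|k|$. By (4), $u_0+r_0\zeta/h$ belongs to $L^2((1+h)^2\mu)$, and $C_c^\infty(\mathbb R^n\setminus\{0\})$ is dense in that space. We can therefore write
$$u_0=\hat\eta+\tilde u_0,\qquad\tilde u_0=\chi-r_0\zeta/h,\qquad\chi\in C_c^\infty(\mathbb R^n\setminus\{0\}),$$
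where $\eta\in H^{2s}$ is so small that $(2M+\|\eta\|)\|A\eta\|\le|E|/2$. The function $\tilde u_0$ is smooth, vanishes near $0$, and satisfies $|k||\nabla\tilde u_0|\le C/h$. By the mean value theorem, it satisfies (11).

Put $w=e^{-ith}\hat\eta$ and $p=\int w\,d\mu$. Then $\tilde u=u-w$ solves (5) with datum $\tilde u_0$ and the same source $r=g(q)$. Moreover,
$$\int\tilde u\,d\mu=q-p,\qquad\int h|\tilde u|^2d\mu\le K+(2M+\|\eta\|)\|A\eta\|\le K+\frac{|E|}2 .$$
Integrating $\partial_t(\bar uw)=i\bar rw$ and using mass conservation gives
$$\Big|\int_0^t\bar rp\,d\tau\Big|\le2M\|\eta\|\qquad(t<T^*).$$
Apply (12) to $\tilde u$ and use (15). The result is
$$-C(1+t)\le-\frac{|E|}4t^2+2\alpha M\|\eta\|\,t\qquad(t<T^*).$$
Hence $T^*<\infty$. ∎

Negative-energy data exist whenever $\beta<0$. Indeed,
$$\psi_0=(1+\beta G_\lambda(0))e^{-|\varepsilon x|^2}-\beta G_\lambda$$
has $\psi_0(0)=1$ and lies in $D$. Its kinetic energy tends to $0$ as $\varepsilon\to0$ and $\lambda\to\infty$, because $K(G_\lambda)\le b\lambda^{\alpha-1}$ and the Gaussian has kinetic energy $C\varepsilon^{2s-n}$.

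## 7. Standing waves

For completeness, we also derive the second result of [3], the classification of standing waves for $n=1$. The argument is essentially the one given there.

Let $0\ne\varphi\in D$ and $q=\varphi(0)$. By (4), the equation $\mathcal H\varphi+\omega\varphi=0$ means $(h+\omega)\hat\varphi=-g(q)$. This forces $g(q)\ne0$ and $(h+\omega)^{-1}\in L^2$. Hence $\omega>0$ and $\varphi=-g(q)G_\omega$. Evaluating at $0$ gives $-\beta|q|^{2\sigma}G_\omega(0)=1$. Thus $\beta<0$ and, up to a constant phase,
$$\varphi=|\beta|^{-\frac1{2\sigma}}\,G_\omega(0)^{-1-\frac1{2\sigma}}\,G_\omega,\qquad G_\omega(0)=b\,\omega^{\alpha-1},\qquad b=\frac{\alpha}{\sin\pi\alpha}.$$
Conversely, these functions solve the equation. (In the arXiv version of [3], the exponent of $|\beta|$ in this formula is misprinted with the opposite sign.)

Since $\|G_\omega\|^2=-\partial_\omega G_\omega(0)$, we have $K(G_\omega)=G_\omega(0)-\omega\|G_\omega\|^2=\alpha G_\omega(0)$. Therefore
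$$E(\varphi)=\Big(\alpha-\frac1{\sigma+1}\Big)|\beta||q|^{2\sigma+2}.$$
As $\omega$ ranges over $(0,\infty)$, so does $|q|$. The energies of the standing waves thus fill $(-\infty,0)$ if $\sigma<\sigma_c$, vanish if $\sigma=\sigma_c$, and fill $(0,\infty)$ if $\sigma>\sigma_c$.
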